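\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\dd{{\,\mathrm d}}
\def\bc{\beta_{\mathrm c}}
\def\bt{\beta_\tau}
\def\eps{\varepsilon}

\begin{document}
\title{A short proof of the Borel type bounds for the self-avoiding walk connective constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Graham proved Borel type bounds for the $1/(2d)$ expansion of the critical point of self-avoiding walk on $\ZZ^d$. We give a short, self-contained proof. We show that the critical point of the memory-$\tau$ walk is a holomorphic function of $1/(2d)$ on a disc with radius of order $1/\tau$, and deduce the bounds from Cauchy's estimate.
\end{abstract}

\section{Introduction}
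Consider nearest neighbour walks on $\ZZ^d$ that start at the origin. A walk $\omega_0,\dots,\omega_n$ is self-avoiding if its points are distinct. It has memory $\tau$ if $\omega_i\ne\omega_j$ whenever $0<|i-j|\le\tau$. Write $c_n$ and $c_n^{(\tau)}$ for the numbers of $n$-step walks of these two kinds. Both sequences are submultiplicative, so by Fekete's lemma they have growth rates
\[
\mu=\lim_{n\to\infty}c_n^{1/n},\qquad
\mu_\tau=\lim_{n\to\infty}\big(c_n^{(\tau)}\big)^{1/n}=\inf_{n\ge1}\big(c_n^{(\tau)}\big)^{1/n}.
\]
The number $\mu$ is the connective constant. Put $\bc=1/\mu$, $\bt=1/\mu_\tau$ and $s=1/(2d)$.

The expansion of $\mu$ for large $d$ goes back to Fisher and Gaunt \cite{FG}, and its first three terms were established by Kesten \cite{Kesten}. Hara and Slade \cite{HS} used the lace expansion of Brydges and Spencer \cite{BS} to prove that there is an asymptotic expansion to all orders,
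\[
\bc\sim\sum_{n=1}^\infty\alpha_ns^n=s+s^2+2s^3+6s^4+27s^5+\dots
\]
Thirteen coefficients are computed in \cite{CLS}. Graham \cite{Graham} bounded the remainder uniformly in the order and the dimension.

\begin{thm}[Graham]\label{main}
There are numbers $\alpha_1,\alpha_2,\dots$ and a constant $C_1$ such that for all $d\ge1$ and $M\ge1$,
\[
\left|\bc-\sum_{n=1}^{M-1}\alpha_ns^n\right|\le C_1^Ms^MM!
\]
\end{thm}

\noindent An asymptotic expansion determines its coefficients, so these $\alpha_n$ are necessarily those of \cite{HS}.

Graham's proof starts from the convergence of the lace expansion, its diagrammatic estimates, and a theorem of Kesten comparing $\bt$ with $\bc$. It derives a formula for $\alpha_n$ by Lagrange inversion, estimates powers of series with factorial coefficients, and then controls the remainder by induction on $M$. Our proof assumes none of these results, nor the existence of the expansion, and it needs neither a formula for $\alpha_n$ nor an induction on $M$.

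In Section~\ref{sec:plan} we state two lemmas about $\bt$ and describe the origins of the method. In Section~\ref{sec:words} we expand the reciprocal of the memory-$\tau$ generating function. The terms are bounded in Section~\ref{sec:poly}, which gives the first lemma. The second is proved in Section~\ref{sec:loops}, and Theorem~\ref{main} is deduced in Section~\ref{sec:proof}.

\section{Borel summability and finite memory\label{sec:plan}}
If $\bc$ had a holomorphic extension to a disc $\{\mathrm{Re}\,s^{-1}>R^{-1}\}$ on which the bounds of Theorem~\ref{main} persisted, it would be the Borel sum of its expansion \cite{Sokal}. Graham conjectured Borel summability, and we do not settle that question. With finite memory, however, a holomorphic extension is easy to construct. From now on $\tau\ge2$ is an integer and
\[
r_\tau=10^{-6}/\tau .
\]

\begin{lem}\label{holo}
There is a holomorphic function $b_\tau$ on $\{z\in\CC:|z|<r_\tau\}$, with $b_\tau(0)=0$ and $|b_\tau|\le1$, such that $\bt=b_\tau(s)$ whenever $s=1/(2d)<r_\tau$.
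\end{lem}

\begin{lem}\label{compare}
There is an absolute constant $C_2$ such that for $s=1/(2d)<r_\tau$,
\[
0\le\bc-\bt\le C_2(4\tau s)^{\tau/2}.
\]
\end{lem}

\noindent With $\tau=2M$, each lemma contributes an error of the form $(CMs)^M$. The factorial in Theorem~\ref{main} comes from the shrinking of the disc.

Lemma~\ref{holo} is the main new step. Lemma~\ref{compare} is a slightly weaker form of Kesten's estimate \cite[Theorem~1]{Kesten}, which is quoted in \cite{Graham}. We prove it because it follows quickly from the same count as Lemma~\ref{holo}. A reader who is content to quote it can skip Section~\ref{sec:loops}.

Several ingredients are borrowed. The use of memory $2M$ follows \cite{Graham}, as does the idea of counting walks by polynomials in $d$ whose degree is at most half the length. The expansion in Section~\ref{sec:words} is a relative of the lace expansion. It is a form of the Goulden--Jackson cluster method \cite{GJ}, which Noonan \cite{Noonan} applied to walks with finite memory; see Gessel \cite{Gessel} for more precise information about its coefficients. In Section~\ref{sec:loops}, the Fourier estimate follows the usual derivation of an infrared bound \cite{Slade}, although no bootstrap is needed, and the loop erasure inequality is that of Hara, Slade and Sokal \cite[Section~2.3]{HSS}.

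\section{An expansion in words\label{sec:words}}
Let $\chi(\beta)=\sum_{n\ge0}c_n\beta^n$ and $\chi_\tau(\beta)=\sum_{n\ge0}c_n^{(\tau)}\beta^n$. Walks that use only positive coordinate directions are self-avoiding, so $d^n\le c_n\le c_n^{(\tau)}\le(2d)^n$. Also $c_n^{(\tau)}\ge\mu_\tau^n$. Hence
\begin{equation}\label{basic}
s\le\bt\le\bc\le2s\le1,\qquad \chi_\tau(\beta)\to\infty\ \text{ as }\beta\uparrow\bt.
\end{equation}

We record a walk by its steps, as a \emph{word} $w=w_1\dots w_n$ in the letters $\pm e_1,\dots,\pm e_d$. Its length is $|w|=n$ and its endpoint is $x(w)=w_1+\dots+w_n$. A \emph{short loop} is a block of between $1$ and $\tau$ consecutive letters with sum zero. Call a word \emph{good} if it contains no short loop. The good words, which include the empty word, are exactly the memory-$\tau$ walks. Define
\[
\eps(w)=\sum(-1)^m,
\]
where the sum is over all ways of cutting $w$ into non-empty good pieces, and $m$ is the number of pieces. Thus $\eps$ equals $1$ on the empty word and $-1$ on single letters, and $|\eps(w)|\le2^{|w|}$. It is invariant under permutations and reflections of the coordinates. Sorting the cuttings by their last piece gives
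\begin{equation}\label{inverse}
\sum_{w=uv,\ v\text{ good}}\eps(u)=
\begin{cases}1&\text{if $w$ is empty,}\\0&\text{otherwise,}\end{cases}
\end{equation}
where $u$ and $v$ are allowed to be empty.

Say that position $i$ of a word is \emph{old} if $w_i=\pm w_j$ for some position $j$ with $0<i-j\le\tau$. Otherwise it is \emph{new}.

\begin{lem}\label{cancel}
If $|w|=n\ge2$ and $\eps(w)\ne0$, then $w$ has at most $n/2$ new positions.
\end{lem}

\begin{proof}
Suppose that some position $i$ lies in no short loop. Fix a gap between position $i$ and an adjacent position. No short loop straddles this gap, so inserting or removing a cut there keeps all the pieces good. This operation changes $m$ by one, so the terms of $\eps(w)$ cancel in pairs, a contradiction.

Therefore every position $i$ lies in a short loop, and the letter $-w_i$ occurs within distance $\tau$ of $i$. If $i$ is new, that occurrence is to the right of $i$, so the next position with a letter $\pm w_i$ exists and is old. This defines an injection from the new positions to the old ones.
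\end{proof}

\section{Bounds for complex $s$\label{sec:poly}}
The next lemma is the only estimate on $\eps$ that we need.

\begin{lem}\label{count}
For each $n\ge2$ there is a polynomial $P_n$, depending on $\tau$ but not on $d$, such that $|P_n(z)|\le100^{-n}$ for complex $|z|<r_\tau$, and for $s=1/(2d)<r_\tau$,
\[
s^n\sum_{|w|=n}\eps(w)=P_n(s),\qquad s^n\sum_{|w|=n}|\eps(w)|\le100^{-n}.
\]
\end{lem}

\begin{proof}
The \emph{pattern} of a word is its array of inner products $w_i\cdot w_j$ with $|i-j|\le\tau$. The pattern determines the norm of the sum of any block of at most $\tau$ letters, so it determines the short loops and the value of $\eps$. It also determines which positions are new, and the number $q_i\le\tau$ of coordinate axes used by the letters $w_j$ with $0<i-j\le\tau$.

Let $p$ be the pattern of some word of length $n$, in any dimension, and suppose that it has $f$ new positions. For $d>\tau$, build the words in $\ZZ^d$ with pattern $p$ from left to right. At a new position $i$ there are exactly $2d-2q_i$ choices. At an old position $i$ there is exactly one: $p$ prescribes a relation $w_i=\pm w_j$ with $0<i-j\le\tau$, and the other inner products of $w_i$ with the preceding $\tau$ letters follow from those of $w_j$, which are already correct. The number of words with pattern $p$ is therefore $s^{-n}W_p(s)$, where
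\[
W_p(z)=z^{n-f}\prod_{i\text{ new}}(1-2q_iz).
\]
For the same reason, a pattern is determined by its set of new positions and one relation $w_i=\pm w_j$ for each old position $i$. So at most $\binom nf(2\tau)^{n-f}$ patterns have $f$ new positions.

Set $P_n=\sum_p\eps(p)W_p$. If $|z|<r_\tau$ then $|1-2q_iz|\le2$, and by Lemma~\ref{cancel},
\[
\sum_p|\eps(p)W_p(z)|\le2^n\sum_{f\le n/2}\binom nf(2\tau|z|)^{n-f}\,2^f
\le8^n(\tau|z|)^{n/2}\le100^{-n}.
\]
This proves both inequalities.
\end{proof}

Suppose that $s<r_\tau$ and $0<\beta<\bt$, and write $\beta=sy$, so that $y<2$ by \eqref{basic}. For $x\in\ZZ^d$ and $k\in[-\pi,\pi]^d$, let
\[
G_\beta(x)=\sum_{w\text{ good},\ x(w)=x}\beta^{|w|},\qquad
\hat G_\beta(k)=\sum_{x}G_\beta(x)e^{ik\cdot x},\qquad
\hat D(k)=\frac1d\sum_{j=1}^d\cos k_j.
\]
The series $\sum_w\eps(w)\beta^{|w|}e^{ik\cdot x(w)}$ converges absolutely by Lemma~\ref{count}, and by \eqref{inverse} its product with $\hat G_\beta(k)$ is $1$. Using the symmetry $w\mapsto-w$, we obtain
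\begin{equation}\label{reciprocal}
\frac1{\hat G_\beta(k)}=1-y\hat D(k)+\sum_{|w|\ge2}\eps(w)\beta^{|w|}\cos\big(k\cdot x(w)\big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{holo}]
For complex $|z|<r_\tau$ and $|y|\le2$, put
\[
T_z(y)=1+\sum_{n\ge2}P_n(z)y^n.
\]
By Lemma~\ref{count}, both $|T_z(y)-1|$ and $|T_z'(y)|$ are at most $\sum_{n\ge2}n^2\,50^{-n}<1/4$. So $T_z$ is a contraction of the disc $|y|\le2$ into itself. Its iterates, started at $y=1$, are holomorphic in $z$ and converge uniformly to its unique fixed point $Y(z)$. Hence $b_\tau(z)=zY(z)$ is holomorphic, vanishes at $0$, and is bounded by $1$.

Now let $s=1/(2d)<r_\tau$. At $k=0$, equation \eqref{reciprocal} reads $1/\chi_\tau(sy)=T_s(y)-y$. Letting $sy\uparrow\bt$ and using \eqref{basic}, we see that $\bt/s\in[1,2]$ is a fixed point of $T_s$. Thus $\bt=b_\tau(s)$.
\end{proof}

\section{Loop estimates\label{sec:loops}}
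To compare $\bt$ with $\bc$ we erase the loops of a memory-$\tau$ walk. An $\ell^2$ bound on $G_\beta$ will show that these loops have small total weight.

\begin{lem}\label{bubble}
There is an absolute constant $C_2$ such that $\sum_xG_\beta(x)^2\le C_2^2$ whenever $s<r_\tau$ and $s/2\le\beta<\bt$.
\end{lem}

\begin{proof}
Since $1-\cos t=\frac12|1-e^{it}|^2$, the triangle and Cauchy--Schwarz inequalities give $1-\cos(t_1+\dots+t_n)\le n\sum_j(1-\cos t_j)$. If words of length $n$ are weighted by $|\eps(w)|$, then by symmetry each letter $w_j$ is uniformly distributed. So Lemma~\ref{count} gives, for $n\ge2$,
\[
\beta^n\sum_{|w|=n}|\eps(w)|\big(1-\cos(k\cdot x(w))\big)\le n^2\,50^{-n}\big(1-\hat D(k)\big).
\]
As $\hat G_\beta(0)>0$ and $y\ge1/2$, it follows from \eqref{reciprocal} that
\[
\frac1{\hat G_\beta(k)}>\frac1{\hat G_\beta(k)}-\frac1{\hat G_\beta(0)}
\ge\Big(y-\sum_{n\ge2}n^2\,50^{-n}\Big)\big(1-\hat D(k)\big)\ge\frac{1-\hat D(k)}4 .
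\]
By the AM--GM inequality, $1-\hat D(k)\ge\prod_j(1-\cos k_j)^{1/d}$. Parseval's identity, followed by Jensen's inequality (note that $d\ge5$), now gives
\[
\sum_xG_\beta(x)^2\le16\left(\int_{-\pi}^\pi(1-\cos t)^{-2/d}\frac{\dd t}{2\pi}\right)^{d}
\le16\left(\int_{-\pi}^\pi(1-\cos t)^{-2/5}\frac{\dd t}{2\pi}\right)^{5}.
\]
The last integral is finite, because its singularity has order $|t|^{-4/5}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{compare}]
Let $s/2\le\beta<\bt$, and let $N(x)$ count all words of length $\tau$ with endpoint $x$. Then $\sum_xN(x)^2$ counts the words of length $2\tau$ with endpoint $0$. The letters of such a word can be matched in opposite pairs, so
\[
\sum_xN(x)^2\le1\cdot3\cdots(2\tau-1)\,(2d)^\tau\le(\tau/s)^\tau,
\]
the second step being AM--GM again. A non-empty good word with endpoint $0$ has more than $\tau$ letters, and deleting the first $\tau$ of them leaves a good word. By the Cauchy--Schwarz inequality, Lemma~\ref{bubble} and $\beta\le2s$,
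\[
G_\beta(0)\le1+\beta^\tau\sum_xN(x)G_\beta(-x)\le1+C_2(4\tau s)^{\tau/2}=:L.
\]

Given a good word, remove its longest prefix $\ell_0$ with sum zero, then the next letter $a_1$, then the longest prefix $\ell_1$ of the remainder with sum zero, and so on. This writes the word as $\ell_0a_1\ell_1\dots a_m\ell_m$, where each $\ell_i$ is a possibly empty good word with endpoint $0$. The walk never returns to $a_1+\dots+a_i$ after the end of $\ell_i$, so $a_1\dots a_m$ is self-avoiding. Therefore
\[
\chi_\tau(\beta)\le\sum_{m\ge0}c_m\beta^mG_\beta(0)^{m+1}\le L\,\chi(\bt L).
\]
The left side tends to infinity as $\beta\uparrow\bt$. So $\chi(\bt L)=\infty$, which forces $\bc\le\bt L$. The lemma follows, since $\bt\le\bc$ and $\bt\le1$ by \eqref{basic}.
\end{proof}

\section{Proof of Theorem~\ref{main}\label{sec:proof}}
Fix $M\ge1$ and take $\tau=2M$. Write $b_\tau(z)=\sum_{n\ge1}\alpha_{n,M}z^n$. By Lemma~\ref{holo} and Cauchy's estimate, $|\alpha_{n,M}|\le r_\tau^{-n}$. Given $d\ge1$, put
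\[
t=2s/r_\tau=4\cdot10^6Ms,\qquad R=\left|\bc-\sum_{n=1}^{M-1}\alpha_{n,M}s^n\right|,
\]
so that $|\alpha_{n,M}|s^n\le(t/2)^n$. If $t\le1$, Lemmas~\ref{holo} and~\ref{compare} give
\[
R\le C_2(8Ms)^M+\sum_{n\ge M}(t/2)^n\le(C_2+1)t^M.
\]
If $t>1$, we use only $\bc\le1$:
\[
R\le1+\sum_{n=1}^{M-1}(t/2)^n\le2t^M.
\]
As $M^M\le e^MM!$, in both cases
\begin{equation}\label{final}
R\le C_1^Ms^MM!\qquad\text{with }C_1=4\cdot10^6\,e\,(C_2+2).
\end{equation}

It remains to check that the coefficients do not depend on $M$. If $M'>M$, then \eqref{final} for $M$ and for $M'$ shows that
\[
\sum_{n=1}^{M-1}(\alpha_{n,M}-\alpha_{n,M'})s^n=\mathrm O(s^M)\qquad\text{as }d\to\infty.
\]
Hence $\alpha_{n,M}=\alpha_{n,M'}$ for all $n<M$. Calling this common value $\alpha_n$ turns \eqref{final} into Theorem~\ref{main}.\qed

\end{document}
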